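# Perturbation Spectra of Anisotropic Pre–Big Bang Cosmologies with Full U–Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-scale spectra of vacuum fluctuations are derived for pre–big bang cosmologies whose scalar fields parametrize an arbitrary non-compact symmetric space, including the full U-duality coset $E_{7(7)}/SU(8)$. The background may have any shear and any time dependence of the axion fields. One formula gives the direction-averaged tilts of the axions, moduli, gauge fields and gravitational waves. The familiar tensor index $n_T=3$ holds only without shear. In general $n_T=(1+3p_1)/(1-p_2)$, where $p_1\le p_2\le p_3$ are the Kasner exponents in the Einstein frame. For the toroidally compactified type II and heterotic theories, at most one axion can have a red spectrum, and the least possible tilts are $-1/2$ for an axion and $4-2\sqrt3$ for a gauge field. Sharp upper bounds on the smallest tilt follow from the covering radius of the root lattice of the duality group.

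## 1 Introduction

String theory compactified to four dimensions contains many massless fields, related to one another by duality symmetries. In the pre–big bang scenario [1,2] the kinetic energy of these fields drives a phase of inflation, and their vacuum fluctuations are stretched beyond the Hubble radius. The resulting spectra are the main link between the dualities and observation.

The standard results, reviewed by Lidsey, Wands and Copeland [1], concern isotropic backgrounds. Gravitons and moduli have steep spectra with tilt 3 [3]. Gauge fields are less steep [4], and an axion may be scale-invariant [5] and so serve as a curvaton [6]. The axion spectra were computed for the cosets of $SL(3,R)$ [7] and $SL(4,R)$ [8] with constant background axions. Bridgman and Wands [8] left open the case of time-dependent axions for groups larger than $SL(2,R)$. For $O(d,d)$, Ref. [1] was unable to find an invariant isocurvature variable.

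A further restriction is isotropy itself. Shear does not decay relative to the scalar kinetic energy, and the generic pre–big bang solution is expected to be anisotropic [9]. Giovannini [10] studied one axion in an axisymmetric background with frozen moduli. Durrer and Sakellariadou [11] corrected that calculation by approximate matching, and found that a narrow range of directions can dominate the power. On the classical side, gauge-invariant perturbation theory in Bianchi I universes is well developed [12], and gravitational waves are known to grow in a contracting Kasner universe [13]. Rigorous asymptotics for the linearized Einstein equations were obtained recently [14,15]. To our knowledge the vacuum spectral indices have not been found for a triaxial background, for gravitons or gauge fields with general shear, or for the full duality group.

In this paper we remove these restrictions together. We begin in Section 2 with the general spatially flat background, and reduce its perturbations to a common form in Section 3. The general formula for the tilt, Eq. (4.7), is proved in Section 4 and evaluated in Section 5. Section 6 derives the bounds imposed by the duality group, and we conclude in Section 7. Two technical steps are given in the Appendices.

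We work throughout with the lowest-order effective action in the Einstein frame, and set $\hbar=c=1$. The letters $c$ and $C$ then denote positive constants that may depend on the background but not on the wave vector.

## 2 Anisotropic Solutions of the Compactified Action

### 2.1 Non-linear sigma-models

Let $G$ be a non-compact semisimple matrix group, closed under transposition. The scalar fields form the matrix $M=V^{\rm T}V$ with $V\in G$, and the action is

$$S=\frac1{16\pi G_N}\int d^4x\sqrt{-g}\left[R-\frac14\langle M^{-1}\nabla_\mu M,\,M^{-1}\nabla^\mu M\rangle\right]+S_{\rm gauge}.\tag{2.1}$$

On each simple factor, $\langle X,Y\rangle$ is a positive multiple of ${\rm Tr}\,XY$. The abelian field strengths in $S_{\rm gauge}$, together with their duals, form a symplectic representation of $G$.

Let $\mathfrak p$ be the space of symmetric matrices in the Lie algebra and $\mathfrak a\subset\mathfrak p$ a maximal abelian subspace. We denote the restricted roots by $\alpha$ and the weights of the gauge fields by $\lambda$. The two main examples are the following [16].

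- The type II string on $T^6$ has $G=E_{7(7)}$. There are 63 positive roots with $|\alpha|^2=2$, and 56 weights with $|\lambda|^2=3/2$.
- The heterotic string on $T^6$ has $G=SL(2,R)\times O(6,22)$. The long roots have $|\alpha|^2=2$ and multiplicity one, the short roots have $|\alpha|^2=1$, and $|\lambda|^2\le3/2$.

The truncations to $SL(N,R)$ and $O(d,d)$ in Refs. [1,8] also have $|\alpha|^2=2$.

### 2.2 Kasner solutions

Consider a Bianchi I universe with vanishing gauge fields. The scalars follow a geodesic of the target space and act on the metric as a stiff fluid. Apart from flat spacetime, which we exclude, the general contracting solution is

$$ds^2=-dt^2+\sum_{i=1}^3e^{2p_i\tau}dx_i^2,\qquad M=V^{\rm T}V,\qquad V=e^{\tau H}V_0,\tag{2.2}$$

$$\sum_ip_i=1,\qquad\sum_ip_i^2+q^2=1,\qquad q\equiv|H|.\tag{2.3}$$

Here $H\in\mathfrak a$ and $V_0\in G$ are constant, and $\tau=\ln(t/t_s)$. The low-energy phase ends at $t_s<0$, and we choose units with $|t_s|=1$. Thus $\tau$ decreases from $+\infty$ to $0$. A prime denotes $d/d\tau$. For general $V_0$ all the axion fields depend on time.

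We order the exponents as $p_1\le p_2\le p_3<1$ and write

$$b_i=1-p_i,\qquad b_1\ge b_2\ge b_3>0,\qquad\sum_ib_i=2.\tag{2.4}$$

Equation (2.3) implies $p_1\ge-1/3$ and $q^2\le2/3$, with $q^2=2/3$ only in the isotropic case.

### 2.3 Kinematics of a Fourier mode

For a comoving wave vector ${\bf k}$, the physical wave vector multiplied by $|t|$ has components $K_i=k_ie^{b_i\tau}$. Let $K$ be its length and ${\bf n}$ its direction, so that $K=k$ at $\tau=0$. With $P={\rm diag}(p_i)$,

$$\frac{K'}K=b\equiv\sum_ib_in_i^2\ge b_3,\qquad{\bf n}'=-{\bf v},\qquad{\bf v}\equiv P{\bf n}-({\bf n}\cdot P{\bf n})\,{\bf n}.\tag{2.5}$$

Choose an orthonormal pair $\boldsymbol\epsilon_A$ transverse to ${\bf n}$, transported by $\boldsymbol\epsilon_A'=v_A{\bf n}$, where $v_A=\boldsymbol\epsilon_A\cdot{\bf v}$. The transverse expansion $Q_{AB}=\boldsymbol\epsilon_A\cdot P\boldsymbol\epsilon_B$ then obeys

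$${\rm Tr}\,Q=b,\qquad Q'=2vv^{\rm T},\qquad b'=2|v|^2.\tag{2.6}$$

If the mode travels along the $j$-th axis, then $v=0$ and the eigenvalues of $Q$ are the two exponents $p_i$ with $i\ne j$.

## 3 Linear Perturbations

We will use one algebraic identity twice. Let $M=V^{\rm T}NV$, where $N=e^{2X}$ and $V'=DV$, with $X$ and $D$ symmetric. Then

$$VM^{-1}M'V^{-1}=N^{-1}DN+N^{-1}N'+D.$$

Square this and take the trace. Since $N^{-1}N'+N'N^{-1}=4X'+O(X^3)$, we find

$$\tfrac14{\rm Tr}(M^{-1}M')^2={\rm Tr}(D+X')^2+{\rm Tr}\,X[D,[D,X]]+O(X^3).\tag{3.1}$$

### 3.1 Axion and moduli perturbations

Write $H=qu$ with $u$ a unit vector in $\mathfrak a$, which is arbitrary if $q=0$. Near the background, parametrize the scalars by

$$M=V_0^{\rm T}e^{\phi u}e^{2X}e^{\phi u}V_0,\qquad X\in\mathfrak p,\qquad\langle X,u\rangle=0.$$

The background is $\phi=q\tau$, $X=0$. By Eq. (3.1) the Lagrangian is

$$R-(\nabla\phi)^2-\langle\nabla X,\nabla X\rangle-(\nabla\phi)^2\langle X,[u,[u,X]]\rangle+O(X^3).\tag{3.2}$$

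Hence $X$ is gauge-invariant and decouples from the metric and from $\phi$ at linear order.

As is standard for symmetric spaces [17], the operator $X\mapsto[H,[H,X]]$ vanishes on $\mathfrak a$ and has eigenvalues $\alpha(H)^2$ on the rest of $\mathfrak p$. Each orthonormal eigencomponent $\xi$ of $X$ therefore obeys

$$\xi''+(K^2-m^2)\xi=0.\tag{3.3}$$

There is one *axion* with $m=|\alpha(H)|$ for each positive root, counted with multiplicity. The remaining components are *moduli*, with $m=0$. The matrix $V_0$ has dropped out, so the spectra do not depend on the time dependence of the background axions. For $SL(2,R)$ this is the result of Ref. [5].

These variables can be computed directly from $M$. Let ${\bf e}_a$ solve $M'{\bf e}_a=2h_aM{\bf e}_a$, with ${\bf e}_a^{\rm T}M{\bf e}_b=\delta_{ab}$. In this eigenbasis of $H$,

$$(X+u\,\delta\phi)_{ab}=\tfrac12\,{\bf e}_a^{\rm T}\,\delta M\,{\bf e}_b.\tag{3.4}$$

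Under a duality $M\to gMg^{\rm T}$ we have ${\bf e}_a\to(g^{\rm T})^{-1}{\bf e}_a$. Thus Eq. (3.4) is invariant, up to the choice of eigenbasis, and that choice does not affect the spectra. For $O(d,d)$ this supplies all $d^2-1$ isocurvature variables.

### 3.2 Gauge field perturbations

The gauge fields vanish in the background and so decouple at linear order. A constant symplectic transformation removes $V_0$ and diagonalizes $H$. Each gauge field then has a Lagrangian $-\frac14e^{2w\tau}F^2$, where $w=\lambda(H)$ for a pair of weights $\pm\lambda$.

Let ${\bf e}$ and ${\bf h}$ be the electric and magnetic fields in the orthonormal frame, multiplied by $|t|e^{w\tau}$. The energy density is $(|{\bf e}|^2+|{\bf h}|^2)/2t^2$. Both fields are transverse, and Maxwell's equations read

$${\bf e}'=(P-w){\bf e}+iK{\bf n}\times{\bf h},\qquad{\bf h}'=(P+w){\bf h}-iK{\bf n}\times{\bf e}.$$

Define ${\bf f}=i{\bf n}\times{\bf h}$ and take components along $\boldsymbol\epsilon_A$. A rotation by a right angle turns $Q$ into $b-Q$, so

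$$e'=(Q-w)e+Kf,\qquad f'=(b-Q+w)f-Ke.\tag{3.5}$$

The canonically normalised potential $a=f/K$ satisfies $a'=-(Q-w)a-e$, and hence

$$a''+\left[K^2+Q'-(Q-w)^2\right]a=0.\tag{3.6}$$

### 3.3 Metric perturbations

Three degrees of freedom remain: the two gravitons and the adiabatic mode $\chi=\delta\phi$. We use slices on which the area of the wave fronts is unperturbed. The gravitons are then described by a traceless symmetric matrix $Y_{AB}$, which is half the transverse traceless metric perturbation in the frame $\boldsymbol\epsilon_A$. These variables correspond to the gauge-invariant ones of Ref. [12].

Appendix A shows that, after solving the constraints, the quadratic Lagrangian in the time $\tau$ is

$$\begin{aligned}{\cal L}_2={}&{\rm Tr}\,Y'^2+\chi'^2-K^2({\rm Tr}\,Y^2+\chi^2)\\&+{\rm Tr}\,Y[Q,[Q,Y]]-4|(Y-A)v|^2,\end{aligned}\qquad A=\frac{{\rm Tr}\,QY+q\chi}b.\tag{3.7}$$

The last term mixes the three modes while the wave vector turns. Along a principal axis it vanishes. Then $\chi$ and one polarization obey Eq. (3.3) with $m=0$. The other polarization obeys it with $m$ equal to the difference of the two transverse Kasner exponents.

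### 3.4 Growth exponents

Equations (3.3), (3.6) and (3.7) all take the form

$$\Xi''+(K^2+W)\Xi=0.\tag{3.8}$$

The matrix $W$ is symmetric and is bounded uniformly in $\tau$ and ${\bf k}$.

Let $\Psi=(\Xi,\Xi')$ in the scalar and metric sectors, and $\Psi=(e,f)$ for a gauge field. In each case

$$\Psi'=\Lambda(K,v,Q)\,\Psi,\tag{3.9}$$

where $\Lambda$ is a smooth function of its arguments. Let $\Lambda_j$ be its value for $K=0$ and ${\bf n}$ along the $j$-th axis. The fastest growing solution of $\Psi'=\Lambda_j\Psi$ behaves as $e^{-m_j\tau}$, with the following exponents.

| Sector | $m_1$ | $m_2$ | $m_3$ |
|---|---|---|---|
| Axion or modulus | $m$ | $m$ | $m$ |
| Gauge field | $\lvert w\rvert-p_2$ | $\lvert w\rvert-p_1$ | $\lvert w\rvert-p_1$ |
| Metric | $p_3-p_2$ | $p_3-p_1$ | $p_2-p_1$ |

## 4 Vacuum Fluctuations and the Spectral Tilt

Let $\Pi$ project $\Psi$ onto the quantity of interest. This is $\xi$ for a scalar, $Y$ for gravitational waves, and the whole of $(e,f)$ for the energy density of a gauge field. The power per logarithmic interval at the end of the low-energy phase is

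$${\cal P}(k)=\frac{k^3}{2\pi^2}\int\frac{d\Omega}{4\pi}\,\big\langle|\Pi\Psi_{\bf k}(0)|^2\big\rangle.\tag{4.1}$$

We want its behaviour for large $L\equiv\ln(1/k)$.

### 4.1 Normalisation inside the horizon

Since $K'/K\ge b_3$, each mode crosses the horizon, $K=1$, at a unique time $\tau=T>0$. We treat the periods before and after $T$ separately, as in Ref. [14].

Put $\Xi=K^{-1/2}Z$ and $dx=K\,d\tau$. Equation (3.8) becomes

$$Z_{xx}+Z=-K^{-2}\left(W+\tfrac14b^2-\tfrac12b'\right)Z.$$

The bracket is bounded, and $\int K^{-2}dx=\int_T^\infty K^{-1}d\tau\le1/b_3$. The evolution of $(Z,Z_x)$ is therefore a free rotation times a matrix that converges in the infinite past. By Gronwall's inequality this matrix and its inverse are bounded uniformly in ${\bf k}$.

In the initial vacuum, the symmetrized covariance of $(Z,Z_x)$ tends to a fixed multiple of the identity. It follows that the covariance of $\Psi(T)$ has all its eigenvalues between $c$ and $C$. If $U$ is the propagator of Eq. (3.9) from $T$ to $0$, then

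$$c\,\|\Pi U\|^2\le\big\langle|\Pi\Psi_{\bf k}(0)|^2\big\rangle\le C\,\|\Pi U\|^2.\tag{4.2}$$

### 4.2 Evolution outside the horizon

Outside the horizon the wave vector turns from one principal axis to the next, and the growth rate changes as it does so. We need the following estimates, which are proved in Appendix B.

Let $\delta>0$ be the smallest of $b_3$ and the non-zero differences $|p_i-p_j|$. Let $I\subset[0,T]$ be an interval of length $\ell$, let $U_I$ be the propagator across it, and let $r(\tau)$ be the distance to its nearer end. Suppose that on $I$

$$|(P-p_j){\bf n}|\le\varepsilon\,e^{-\delta r(\tau)}.\tag{4.3}$$

**(i)** If $\varepsilon\le C$, then $\|U_I\|\le C(1+\ell)^2e^{m_j\ell}$.

**(ii)** If $\varepsilon+\int_IK\,d\tau$ is sufficiently small, then $\|\Pi U_I\|\ge\frac14e^{m_j\ell}$. In the scalar and metric sectors we assume here that $m_j>0$.

**(iii)** For the free equation $\xi''+K^2\xi=0$, we have $\|\Pi U\|\ge c$ for all directions once $k$ is small.

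### 4.3 The average over directions

Define

$$d_j=\sum_{i<j}(b_i-b_j),\qquad\Gamma=\max_{j=1,2,3}\frac{2m_j-d_j}{b_j}.\tag{4.4}$$

Explicitly, $d_1=0$, $d_2=p_2-p_1$ and $d_3=3p_3-1$. We show that the angular average in Eq. (4.1) grows as $e^{\Gamma L}$.

**Upper bound.** Let $I_j$ be the part of $[0,T]$ on which $|K_j|$ is the largest of the three components, and let $T_j$ be its length. Ties occur only for a set of directions of measure zero.

The function $\ln\max_i|K_i|$ is convex and piecewise linear, with slope $b_j$ on $I_j$. The intervals, some of which may be empty, therefore occur in the order $I_3,I_2,I_1$ as $\tau$ increases. Since $K$ rises from $k$ to $1$,

$$\sum_jb_jT_j=L+O(1).\tag{4.5}$$

On $I_j$, each ratio $|K_i/K_j|$ is an exponential in $\tau$ that never exceeds 1. If $p_i\ne p_j$ it is at most $e^{-\delta r}$, so Eq. (4.3) holds with bounded $\varepsilon$. Estimate (i) gives

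$$\|U\|^2\le CL^{12}\exp\Big(2\sum_jm_jT_j\Big).$$

Next we bound the solid angle. At $\tau=\sum_{j\ge i}T_j$, compare $|K_i|$ with the largest component. This gives

$$\frac{|k_i|}k\le\exp\Big[-\sum_{j>i}(b_i-b_j)T_j\Big].\tag{4.6}$$

The unit vectors whose first two components are bounded by $\varepsilon_1\le\varepsilon_2\le1$ fill a solid angle of at most $C\varepsilon_1\varepsilon_2$. By Eq. (4.6), this is $C\exp(-\sum_jd_jT_j)$.

Now divide the directions into $O(L^3)$ classes according to the integer parts of the $T_j$. Each class contributes at most

$$CL^{12}\exp\sum_j(2m_j-d_j)T_j\le CL^{12}e^{\Gamma L},$$

where we used Eq. (4.5). The angular average is thus at most $CL^{15}e^{\Gamma L}$.

**Lower bound.** Let $j$ attain the maximum in Eq. (4.4), and put $T_0=L/b_j$. For a small fixed $\eta>0$, consider the directions with

$$|k_i|\le\eta k\,e^{-(b_i-b_j)T_0}\quad(i<j),\qquad|k_i|\le\eta k\quad(i>j).$$

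They fill a solid angle of at least $c\,\eta^2e^{-d_jT_0}$. For them $K(T_0)$ lies between two constants, so $T=T_0+O(1)$. On $[0,T_0]$ they also satisfy, for $i\neq j$,

$$|K_i/K_j|\le C\eta\,e^{-|b_i-b_j|\min(\tau,\,T_0-\tau)}.$$

Hence Eq. (4.3) holds on $I=[0,T_0-s_0]$ with $\varepsilon=C\eta$. Moreover $\int_IK\,d\tau\le Ce^{-b_3s_0}$. Fix $\eta$ small and $s_0$ large enough for estimate (ii) to apply. The remaining interval $[T_0-s_0,T]$ has bounded length, so its propagator has a bounded inverse. It follows that $\|\Pi U\|\ge c\,e^{m_jT_0}$, and the angular average is at least

$$c\,e^{(2m_j-d_j)T_0}=c\,e^{\Gamma L}.$$

It remains to treat the cases where estimate (ii) is unavailable. For a scalar this means $m=0$. In the metric sector the maximum is always attained at $j=2$, as we check in Section 5.1, and $m_2=0$ only for an isotropic background. In both cases $\Gamma=0$ and the fields obey the free equation, so estimate (iii) gives the bound.

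We have thus proved our main result. *For every background (2.2), in every sector, and for all sufficiently small $k$,*

$$\boxed{\;c\,k^{\Delta n}\le{\cal P}(k)\le C\,k^{\Delta n}|\ln k|^{15},\qquad\Delta n=3-\max_{j=1,2,3}\frac{2m_j-d_j}{1-p_j}\;}\tag{4.7}$$

The power of the logarithm is not optimal, although logarithms do occur even in the isotropic case [3].

## 5 Perturbation Spectra

### 5.1 Gravitational waves

In the metric sector the three values of $3-(2m_j-d_j)/b_j$ are

$$3-\frac{2(p_3-p_2)}{1-p_1},\qquad3-\frac{3p_3-1}{1-p_2}=\frac{1+3p_1}{1-p_2},\qquad\frac{1+3p_1+p_3-p_2}{1-p_3}.$$

The second is no larger than the first, because $3p_3-1\ge2(p_3-p_2)$ and $1-p_2\le1-p_1$. It is no larger than the third, because $1+3p_1\ge0$ and $p_3\ge p_2$. The tensor spectral index is therefore

$$\boxed{\;n_T=\frac{1+3p_1}{1-p_2}\;}\tag{5.1}$$

It takes every value between 0 and 3, and equals 3 only for an isotropic background. The rate is set by waves that travel along the intermediate axis and are polarized in the plane of the other two.

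Ref. [1] noted that shear can drive the pre–big bang phase with all scalar fields constant, so that every axion is maximally blue. For these vacuum Kasner solutions we may write

$$(p_1,p_2,p_3)=\frac{(-\nu,\;1+\nu,\;\nu+\nu^2)}{1+\nu+\nu^2},\qquad\nu\ge1.$$

Equation (5.1) then gives

$$n_T=(1-1/\nu)^2<1.\tag{5.2}$$

The steep axion spectra are thus accompanied by a shallow graviton spectrum. Its tilt vanishes for $p=(-\frac13,\frac23,\frac23)$.

The upper bound in Section 4.3 applies to the whole vector $\Psi$. The adiabatic mode therefore has a spectrum at least as steep as $k^{n_T}$, up to logarithms.

### 5.2 Axions and moduli

For a scalar, the three values in Eq. (4.7) are

$$2+\frac{b_1-2m}{b_1},\qquad2+\frac{b_1-2m}{b_2}=1+\frac{b_1+b_2-2m}{b_2},\qquad1+\frac{b_1+b_2-2m}{b_3}.$$

Taking the smallest gives

$$\Delta n=\begin{cases}3-\dfrac{2m}{1-p_1},&2m\le1-p_1,\\[2ex]2+\dfrac{1-p_1-2m}{1-p_2},&1-p_1\le2m\le1+p_3,\\[2ex]\dfrac{2(1-m)}{1-p_3},&2m\ge1+p_3.\end{cases}\tag{5.3}$$

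The three ranges correspond to $\Delta n\ge2$, $1\le\Delta n\le2$ and $\Delta n\le1$. Moduli have $\Delta n=3$. *Whatever the shear, an axion has zero tilt if and only if $|\alpha(H)|=1$, and is red if and only if $|\alpha(H)|>1$.*

Two known cases serve as checks. Without shear, let $\theta$ be the angle between $H$ and a long root. Then Eq. (5.3) gives $\Delta n=3-2\sqrt3\,|\cos\theta|$, as in Ref. [1]. The axisymmetric example of Ref. [11] has $p=(\frac5{21},\frac8{21},\frac8{21})$ and $m=\frac87$ in the Einstein frame. Equation (5.3) gives $-6/13$, the value found there.

**The least possible tilt.** Assume $|\alpha|^2\le2$. Equations (2.3) and (2.4) give $q^2=2-\sum_ib_i^2\le2b_3-\frac32b_3^2$. Hence

$$m^2\le4b_3-3b_3^2=\left(1+\tfrac14b_3\right)^2-\left(1-\tfrac74b_3\right)^2.$$

Negative tilts occur only in the third range of Eq. (5.3), so

$$\Delta n\ge-\tfrac12.\tag{5.4}$$

Equality holds for $p=(\frac27,\frac27,\frac37)$ with $H$ along a long root. The isotropic bound is $3-2\sqrt3\simeq-0.46$.

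**At most one red axion.** For the groups of Section 2.1, the roots $\alpha$ and $\beta$ of two different axions satisfy $|\alpha\pm\beta|^2\le6$. Therefore

$$|\alpha(H)|+|\beta(H)|\le\sqrt6\,q\le2.\tag{5.5}$$

If one axion is red, every other axion is blue. In particular, a slightly red curvaton is never accompanied by a red isocurvature mode, even among the 63 axions of the type II theory. Two axions can both have zero tilt only in an isotropic background.

**Concentration of the power.** Suppose that $\Delta n<1$ and $p_1<p_3$. For directions with $|k_1|\ge\eta k$, Eq. (4.6) bounds every $T_j$ with $b_j\ne b_1$. These directions contribute at most $Ck^{3-2m/b_1}L^{12}$, and $3-2m/b_1>\Delta n$. As $k\to0$, all but a vanishing fraction of the power therefore lies arbitrarily close to the plane $k_1=0$. A flat axion spectrum generated with any non-zero shear is strongly anisotropic on sufficiently large scales. This extends the observation of Ref. [11].

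### 5.3 Gauge fields

For the energy density of a gauge field, Eq. (4.7) gives

$$\Delta n_{\rm em}=\min\left\{3-\frac{2(|w|-p_2)}{1-p_1},\;\;2+\frac{1+p_1-2|w|}{1-p_2},\;\;\frac{2(1+p_1-|w|)}{1-p_3}\right\}.\tag{5.6}$$

Without shear this is $4-3|w|$. It is then at least 1 when $|\lambda|^2\le3/2$. For the heterotic photon, which has $|\lambda|^2=1/2$, we recover the least value $4-\sqrt3$ of Ref. [1].

Now allow shear. Since $m_1\le m_2=m_3$, the tilt (5.6) is at least the expression (5.3) with $m=|w|-p_1$. That expression is at least 1 outside its third range. To bound the third range, note that $p_2^2+p_3^2\ge\frac12(1-p_1)^2$ gives

$$w^2\le\tfrac32q^2\le\tfrac34(1+2p_1-3p_1^2)\le\tfrac34(1+p_1)^2.$$

We also have $1-p_3\le\frac12(1+p_1)$. Hence

$$\Delta n_{\rm em}\ge4-2\sqrt3\simeq0.54.\tag{5.7}$$

Equality holds for $p=(0,\frac12,\frac12)$ with $H$ along a weight of norm $|\lambda|^2=3/2$. Shear can thus lower the least tilt from 1 to $0.54$, but no gauge field of either theory becomes scale-invariant.

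## 6 Bounds from the Duality Group

We now ask how blue all the spectra can be at once. Let $\rho$ be the largest length of a vector $x\in\mathfrak a$ with $|\alpha(x)|\le1$ for every root. Then

$$\max_\alpha|\alpha(H)|\ge q/\rho,\tag{6.1}$$

with equality when $H$ points along such a longest vector.

For a simple group, the part of this polytope in the dominant Weyl chamber is a simplex. Its non-zero vertices are the fundamental coweights, divided by the coefficients of the highest root. For $E_7$ their squared lengths are $\frac12,\frac78,\frac23,\frac34,\frac56,1,\frac32$, so $\rho^2=3/2$. When all roots have $|\alpha|^2=2$, the number $\rho$ is the covering radius of the root lattice [18]. It adds in quadrature over simple factors. The short roots of $O(6,22)$ impose no further condition, since each is half the sum of two long roots.

### 6.1 Isotropic backgrounds

Here $q^2=2/3$ and $\Delta n=3-3m$. The smallest axion tilt therefore obeys the sharp bound

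$$\min_\alpha\Delta n\le3-\frac{\sqrt6}\rho.\tag{6.2}$$

| $G$ | $\rho^2$ | $3-\sqrt6/\rho$ |
|---|---|---|
| $SL(2,R)$ | $1/2$ | $3-2\sqrt3$ |
| $SL(3,R)$ | $2/3$ | $0$ |
| $SL(4,R)$ | $1$ | $3-\sqrt6$ |
| $SL(N,R)$ | $\lfloor N^2/4\rfloor/N$ | $3-\sqrt{6N/\lfloor N^2/4\rfloor}$ |
| $O(d,d)$, $d\ge4$ | $d/4$ | $3-\sqrt{24/d}$ |
| $SL(2,R)\times O(6,22)$ | $2$ | $3-\sqrt3$ |
| $E_{7(7)}$ | $3/2$ | $1$ |

The first three rows are the results of Refs. [5,7,8]. The bound does not always relax as the group grows. The NS–NS subgroup $SL(2,R)\times O(6,6)$ of $E_{7(7)}$ has $\rho^2=2$, so the Ramond–Ramond axions lower the bound from $1.27$ to 1.

A red spectrum occurs when $H$ lies within $30^\circ$ of a long root. By Eq. (5.5) these spherical caps do not overlap. For $SL(3,R)$ the six caps fill the circle, which explains the result of Ref. [7]. For $E_{7(7)}$ they cover a fraction

$$126\cdot\frac{15}{16}\int_0^{\pi/6}\sin^5\theta\,d\theta=63\left(1-\frac{147\sqrt3}{256}\right)\simeq0.34$$

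of the directions of $H$ in $\mathfrak a$.

### 6.2 Backgrounds with shear

Shear can evade the bound (6.2), but it also lowers $n_T$. Let $\Delta_{\min}$ be the smallest tilt among the axions and gravitons. We show that for $5/6\le\rho^2\le2$,

$$\Delta_{\min}\le\Delta_*\equiv\frac{6(1-\mu_*)}{2-\mu_*},\qquad\mu_*=\left(1+\tfrac32\rho^2\right)^{-1/2},\tag{6.3}$$

and that this bound is attained.

Let $\mu$ be the largest of $p_3-p_1$ and the $|\alpha(H)|$. The term $j=2$ in Eq. (4.7) gives

$$\Delta_{\min}\le2+\frac{b_1-2\mu}{b_2}.\tag{6.4}$$

The ordered triples $(b_i)$ with sum 2 and $b_1-b_3\le\mu$ form a triangle. Its vertices differ from $(\frac23,\frac23,\frac23)$ by $0$, $\frac\mu3(2,-1,-1)$ and $\frac\mu3(1,1,-2)$. By convexity, $\sum_i(p_i-\frac13)^2\le\frac23\mu^2$. Equations (2.3) and (6.1) then give

$$\tfrac23=q^2+\sum_i\left(p_i-\tfrac13\right)^2\le\left(\rho^2+\tfrac23\right)\mu^2,$$

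so $\mu\ge\mu_*$.

Put $\kappa=2-\Delta_*$. Then $0\le\kappa\le\frac12$ and $\mu_*=2(1+\kappa)/(4+\kappa)$. The linear function $b_1+\kappa b_2$ is largest at the second vertex of the triangle, so

$$b_1+\kappa b_2\le\tfrac23(1+\kappa)+\tfrac13(2-\kappa)\mu\le2\mu.$$

The last step is equivalent to $\mu\ge\mu_*$. Substituting in Eq. (6.4) proves Eq. (6.3).

For equality, take $p=\frac13(1-2\mu_*,1+\mu_*,1+\mu_*)$ and $H=\mu_*x$, where $x$ is a longest vector of the polytope. The gravitons then have tilt $\Delta_*$. So does the reddest axion, which has $m=\mu_*$ and lies in the second range of Eq. (5.3).

For the two string theories the sharp bounds are

$$\Delta_*=\frac{11-\sqrt{13}}4\simeq1.85\quad\text{(type II)},\qquad\Delta_*=2\quad\text{(heterotic)}.\tag{6.5}$$

## 7 Discussion

Equation (4.7) gives the large-scale tilts for any symmetric moduli space and any Bianchi I background with vanishing gauge fields. In the type II theory it determines the tilts of the 63 axions, the six transverse moduli, the 28 gauge fields and the gravitational waves. In a sheared background we have only bounded the tilt of the one remaining mode, the adiabatic one, from below.

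The largest change to the standard picture concerns gravitational waves. The index $n_T=3$ is independent of the dilaton, moduli and axions, but it depends on the shear at first order. Equation (5.1) uses only Einstein gravity and a free scalar field, so it also applies to other models with a kinetic-dominated contraction.

Our spectra are those of linear vacuum fluctuations at the end of the low-energy phase. Comparison with observation also requires a model of the graceful exit and of the later decay of the shear, which we have not attempted. Nor have we considered back-reaction, or classical inhomogeneities. The latter can drive transitions between Kasner solutions, governed by the same root systems [19], and it would be interesting to follow the spectra through such transitions.

## Appendix A: Reduced Action for Metric Perturbations

A Fourier mode depends on position only through $z={\bf k}\cdot{\bf x}$. Choose coordinates $y^C$ on the wave fronts with $dz\,d^2y=d^3x$. The background area element of the fronts is then $K$.

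A shift of $\tau$ changes the logarithm of this area by $b\,\delta\tau$, with $b>0$. A reparametrization of $z$ changes the proper distance between fronts. We use these two freedoms to leave both quantities unperturbed:

$$ds^2=-(1+A)^2t^2d\tau^2+\frac{t^2}{K^2}(dz+B\,d\tau)^2+K\gamma_{CD}(dy^C+{\cal G}^C)(dy^D+{\cal G}^D).$$

Here $\det\gamma=1$, and the ${\cal G}^C$ are one-forms in $(\tau,z)$.

The orthonormal components of a comoving vector evolve with the matrix $P$. In the frame $\boldsymbol\epsilon_A$, the background zweibein of $\gamma$ therefore obeys $V'=\hat QV$, where $\hat Q=Q-\frac12b$. We write $\gamma=V^{\rm T}e^{2Y}V$ and collect the fields as $\Phi=(\gamma,\phi)$, with

$$|d\Phi|^2=\tfrac14{\rm Tr}(\gamma^{-1}d\gamma)^2+d\phi^2.$$

The fields ${\cal G}^C$ enter the ADM Lagrangian only through a term proportional to $F^{\rm T}\gamma F/(1+A)$, where $F=d{\cal G}$. Its background value is $2|v|^2$. The equations of motion make the conjugate momenta constant in both $\tau$ and $z$, so they are unperturbed for ${\bf k}\ne0$. A Legendre transformation replaces this term by $-2(1+A)\,v^{\rm T}e^{-2Y}v$. The Lagrangian becomes

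$${\cal L}=\frac{-2b(1-b-\partial_zB)-\frac12b^2+|\Phi'-B\partial_z\Phi|^2}{1+A}-(1+A)\left[K^2|\partial_z\Phi|^2+2v^{\rm T}e^{-2Y}v\right].$$

By Eq. (2.3), the numerator of the first term has the background value $-2|v|^2$.

Let $\Xi=(Y,\chi)$ and $\Theta=(\hat Q,q)$, with $\Theta\cdot\Xi={\rm Tr}\,QY+q\chi$. Expanding with Eq. (3.1), and dropping a total derivative in $z$, the second-order terms are

$$\begin{aligned}{\cal L}_2={}&|\Xi'|^2-K^2|\partial_z\Xi|^2+{\rm Tr}\,Y[Q,[Q,Y]]+2\partial_zB\,(\Theta\cdot\Xi-bA)\\&-2A\,\Theta\cdot\Xi'-2|v|^2A^2+4A\,v^{\rm T}Yv-4v^{\rm T}Y^2v.\end{aligned}$$

Varying $B$ gives $bA=\Theta\cdot\Xi$. Equation (2.6) then implies $\Theta\cdot\Xi'=(bA)'-2v^{\rm T}Yv$. Up to a total derivative,

$$-2A\,\Theta\cdot\Xi'=-2|v|^2A^2+4A\,v^{\rm T}Yv.$$

The second line of ${\cal L}_2$ therefore equals $-4|(Y-A)v|^2$, which gives Eq. (3.7).

As a check, take $q\ne0$ and drop the $K^2$ term. A uniform rescaling of space, combined with a shift of $\phi$, corresponds to $Y=\hat Q/b$ and $\chi=q/b-1/q$. Using Eq. (2.6) and $v'=(1-b-Q)v$, one finds that this solves the equations of motion of Eq. (3.7) for every direction ${\bf n}$.

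## Appendix B: Estimates for the Propagator

Assume Eq. (4.3). The vector ${\bf v}$ is the transverse part of $(P-p_j){\bf n}$, so $|v|\le\varepsilon e^{-\delta r}$. By Eq. (2.6), $Q$ differs from its value at the midpoint of $I$ by at most $C\varepsilon e^{-\delta r}$.

At the midpoint, ${\bf n}$ lies within $C\varepsilon e^{-\delta\ell/2}$ of a unit eigenvector of $P$ with eigenvalue $p_j$. Thus $Q$ is equally close there to a symmetric matrix with eigenvalues $p_i$, $i\ne j$. After a constant rotation of the frame $\boldsymbol\epsilon_A$, which changes none of the norms, we have

$$\Lambda=\Lambda_j+E,\qquad\|E\|\le C\left(\varepsilon e^{-\delta r}+K\right).\tag{B.1}$$

On $I$ we also have $K\le e^{-b_3(T-\tau)}\le e^{-\delta r}$. Let $s\in[0,\ell]$ be the decrease in $\tau$ since the start of the interval.

Suppose first that the sector is a gauge field, or that $m_j>0$. For a gauge field $\Lambda_j$ is symmetric. Otherwise $\Lambda_j$ describes $\xi''=m_j^2\xi$, together with free components in the metric sector. In either case

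$$\|e^{-s\Lambda_j}\|\le C_0e^{m_js},\qquad\|\Pi e^{-s\Lambda_j}\|\ge\tfrac12e^{m_js}.$$

Summing the Dyson series gives

$$\|U_I-e^{-\ell\Lambda_j}\|\le C_0e^{m_j\ell}\left[\exp\Big(C_0\int_I\|E\|\,d\tau\Big)-1\right].$$

Together with Eq. (B.1), this proves (i) and (ii).

In the remaining case $m_j=0$ and $\Lambda_j^2=0$, so $\|e^{\pm s\Lambda_j}\|\le1+s$. On the first half of $I$, use the variable $e^{s\Lambda_j}\Psi$. On the second half, use $e^{-(\ell-s)\Lambda_j}\Psi$. Each obeys a linear equation whose matrix has norm at most $C(1+r)^2e^{-\delta r}$, and this has a bounded integral. Each half of the propagator is thus bounded by $C(1+\ell)$, which completes the proof of (i).

For (iii), start a fixed time after horizon crossing, late enough that $K\le b_3e^{-b_3s}$. The solution with $\xi=0$ and $d\xi/ds=1$ at $s=0$ satisfies

$$\xi(s)=s-\int_0^s(s-\bar s)\,K^2\xi(\bar s)\,d\bar s.$$

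Since $\int_0^\infty sK^2ds\le\frac14$, we have $|\xi/s-1|\le\frac14\sup|\xi/s|$, and hence $\xi\ge\frac23s$. The available range of $s$ is at least $L/b_1-O(1)$, and the initial delay has a propagator with bounded inverse. This proves (iii).
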